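\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem*{bigtheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{hypo}[theo]{Hypothesis}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ob}{\overline{\omega}}

\title[Partial degrees and complementary isogenies]{The partial degrees of the
canonical subgroup via complementary isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $p$-divisible group with an action of the ring of integers of a finite
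extension of $\mathbb{Q}_p$, Bijakowski computed the partial degrees of the
canonical subgroup and the partial Hasse invariants of the associated quotients.
We give a short proof of his results. It rests on Cramer's rule and on one product
of block triangular matrices, and uses no classification of finite flat group
schemes. The hypothesis that the quotient by the canonical subgroup has itself a
canonical subgroup is removed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix a prime $p$, a complete valued extension $K$ of $\mathbb{Q}_p$, and a
$p$-divisible group $G$ over $O_K$. When the Hasse invariant $ha(G)\in[0,1]$ is
small, the kernel of Frobenius has a distinguished lift, the canonical subgroup. Its
construction goes back to Katz \cite{Ka} and Lubin \cite{Lu} in dimension one. For the
general case we refer to Fargues \cite{Fa2} and Scholze \cite{Sch}, and for a recent
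group-theoretic version at hyperspecial level to Nath \cite{Na}.

Following Bijakowski \cite{Bi1}, call a finite flat subgroup $C\subset G[p]$
\emph{canonical} if its height is $\dim G$ and its Cartier dual satisfies
$\deg C^D<1/2$. The purpose of this note is to give a simpler proof of the main
results of \cite{Bi1}. The first one involves no additional structure.

\begin{bigtheo}
The group $G$ has at most one canonical subgroup $C$. If it exists, then
$\deg C^D=ha(G)$, and $C$ reduces to the kernel of Frobenius modulo $p^{1-ha(G)}$.
\end{bigtheo}

Assume now that the ring of integers of a finite extension $F$ of $\mathbb{Q}_p$ acts
on $G$, and that $K$ contains the Galois closure of $F$. Degrees and Hasse invariants
then split into partial ones. We state the results in the two extreme cases;
Theorem \ref{main} treats any $F$. For $F$ unramified, the partial invariants are
indexed by the embeddings of $F$, which Frobenius permutes cyclically.

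\begin{bigtheo}
Assume that $F$ is unramified and that $G$ has a canonical subgroup $C$. Then
$\deg_iC^D=ha_i(G)$ for all $i$. If $ha(G)<1/(p+1)$, then
$ha_i(G/C)=p\cdot ha_{i-1}(G)$.
\end{bigtheo}

The substantial case is that of a totally ramified $F$, of degree $e\geq2$ and
uniformizer $\pi$. One has partial degrees $\deg^{[j]}$, partial Hasse invariants
$ha^{[j]}$ and primitive Hasse invariants $m^{[j]}$, for $1\le j\le e$ (the invariant
$m^{[1]}$ is called $hasse$ in \cite{Bi1}). For Hilbert modular varieties these notions
are due to Sasaki \cite{Sa} and to Reduzzi and Xiao \cite{RX}. Put
$m^{[j-e]}=p\cdot m^{[j]}$.

\begin{bigtheo}
Assume that $F$ is totally ramified of degree $e\ge 2$, that $G$ has a canonical
subgroup $C$, and that $ha(G)<1/e$. Let $H_k=C[\pi^k]/C[\pi^{k-1}]$. For
$1\le j,k\le e$ one has
$$\deg H_k^D=ha^{[e+1-k]}(G),\qquad \deg^{[j]}H_k^D=m^{[j-k+1]}(G).$$
If $ha(G)<1/(pe)$, then $m^{[j]}(G/C[\pi^k])=m^{[j-k]}(G)$, and
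$$ha^{[1]}(G/C[\pi])=p\cdot ha^{[e]}(G),\qquad
ha^{[j]}(G/C[\pi])=ha^{[j-1]}(G)\quad(j\geq 2).$$
\end{bigtheo}

The only earlier proof of the last theorem that we know of is the one in \cite{Bi1}.
It filters $C$ by Raynaud group schemes, which produces a second filtration of
$\omega_G$, and compares it with the first one through an approximate uniqueness
theorem for ``adequate'' filtrations. The partial degrees of $C[\pi]^D$ come from the
invariance of the $m^{[j]}$ under duality and an inductive computation in
$\omega_{G^D}^\vee$. The quotients $G/C[\pi^k]$ are handled with a canonical subgroup
of $G/C$, whose existence is assumed. Bijakowski later simplified the duality step
\cite{Bi2}, and treated unramified actions of any signature \cite{Bi3}.

None of these steps occurs below. We work with the isogeny $G/C\to G$ complementary to
the quotient map, and with its factors. Cramer's rule shows that this isogeny lifts
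the Verschiebung, which gives the formulas of the first two theorems. The main
observation is Proposition \ref{key}: if $H\subset G[\pi]$ has the right height and
$\deg H^D<1/e$, then
$$m^{[j]}(G)=\deg^{[j]}H^D\quad\text{and}\quad m^{[j]}(G/H)=\deg^{[j-1]}H^D
\qquad(2\le j\le e).$$
These equalities are read off from the products $AB$ and $BA$ of two block triangular
matrices. Together they show that the square array $(\deg^{[j]}H_k^D)$ is constant
along its diagonals. Since its row sums are the $ha^{[j]}(G)$, the whole array is
determined. In particular no canonical subgroup of $G/C$ is needed, and the partial
degrees of all the $H_k$ are obtained for $ha(G)<1/e$, where \cite{Bi1} requires
$ha(G)<1/(pe)$ when $k\geq2$.

Several ingredients are borrowed. That the isogeny complementary to the canonical one
lifts the Verschiebung is a classical principle (see \cite{Ka}), and our uniqueness
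argument is that of \cite[Lemma III.2.4]{Sch}. Proposition \ref{factor} and its proof
come from \cite{RX,Bi1,Bi2}. Lemma \ref{dual} is a weak form of a duality formula of
\cite{Bi1}, and we relate the filtrations of $G$ and $G^D$ in the same way as
\cite{Bi1,Bi2}. For Hilbert modular varieties, a two-term expression for partial Hasse
invariants resembling \eqref{blocks} is the Key Lemma of Goren and Kassaei \cite{GK}
in the unramified case, and a similar shift of indices appears in characteristic $p$
with Diamond's partial Frobenius operators \cite{Di}. No result of these papers is
assumed.

The first section recalls the partial Hasse invariants. The second one deals with
partial degrees and contains the matrix computation. The theorems are proved in the
third.

\section*{Notations}

The field $F$ has residual degree $f$, ramification index $e$ and uniformizer $\pi$.
The embeddings into $K$ of its maximal unramified subfield $F^{ur}$ are written
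$\tau_i$, $i\in\mathbb{Z}/f\mathbb{Z}$, where $\tau_{i+1}$ is the composite of
$\tau_i$ with Frobenius. For each $i$ we order the embeddings of $F$ above $\tau_i$,
and call $\pi_{i,1},\dots,\pi_{i,e}$ the images of $\pi$. The residue field of $K$ is
$\kappa$, and $v(p)=1$, so that $v(\pi_{i,j})=1/e$.

For $0<\alpha\le1$, the subscript $\{\alpha\}$ denotes reduction modulo the elements
of valuation at least $\alpha$, and the superscript $(p)$ denotes the Frobenius twist.
If $A$ is a map between free modules of the same finite rank over $O_K$, we put
$\nu(A)=v(\det A)$. Over $O_{K,\{\alpha\}}$ this number is truncated at $\alpha$. An
equality $a=b$ \emph{holds in} $[0,\alpha]$ if $\min(a,\alpha)=\min(b,\alpha)$; it is a
true equality as soon as one side is less than $\alpha$. For a matrix $A$ over $O_K$
with nonzero determinant, Cramer's rule says that
\begin{equation}\label{cramer}
\text{the entries of $A^{-1}$ have valuation at least $-\nu(A)$.}
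\end{equation}

Let $N$ be a finite free $O_K$-module with an action of $O_F$, and write $X$ for the
action of $\pi$. Then $N=\bigoplus_iN_i$, where $O_{F^{ur}}$ acts on $N_i$ through
$\tau_i$. For $0\le j\le e$, the kernel $N_i^{[j]}$ of $\prod_{l\le j}(X-\pi_{i,l})$ on
$N_i$ is a direct summand over $O_K$, and $X$ acts by $\pi_{i,j}$ on
$\gr_i^jN=N_i^{[j]}/N_i^{[j-1]}$. Equivariant maps respect these filtrations. If such a
map $A$ becomes bijective over $K$, we write $\nu_i(A)$ and $\nu_i^{[j]}(A)$ for the
valuations of its determinants on $N_i$ and on $\gr_i^jN$. These nonnegative numbers
are additive under composition, and $\nu=\sum_i\nu_i$, $\nu_i=\sum_j\nu_i^{[j]}$.

As in \cite{Bi1}, the $p$-divisible groups with an action of $O_F$ are subject to the
following condition on the conormal module $\omega_G$. It is invariant under isogeny
(see also Remark \ref{auto}).

\begin{hypo}\label{hyp}
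All the modules $\gr_i^j\omega_G$ have the same rank $d$.
\end{hypo}

We will use three standard facts.
\begin{enumerate}
\item[(S1)] If $\phi:G\to G'$ is an isogeny over $O_K$ with kernel $H$, then
$\omega_H$ is the cokernel of $\phi^*:\omega_{G'}\to\omega_G$, and
$\deg H=\nu(\phi^*)$. One has $\deg H+\deg H^D=\hgt H$, where $\hgt$ is the height
\cite{Fa1}. Moreover $n=\dim_\kappa(\omega_H\otimes\kappa)$ is at most $\hgt H$,
because the kernel of Frobenius in $H_\kappa$ has order $p^n$.
\item[(S2)] Over a local $\mathbb{F}_p$-algebra $R$, the completion of a $p$-divisible
group of dimension $g$ along the unit section is a formal Lie group with ring
$R[[x_1,\dots,x_g]]$ \cite[II.3.3.18]{Me}. The kernel of the Frobenius isogeny $\Fr$ is
thus defined by $(x_1^p,\dots,x_g^p)$. The Verschiebung satisfies $\Ver\circ\Fr=p$; we
write $V=\Ver^*$.
\item[(S3)] The contravariant Dieudonn\'e crystal \cite[\S\S3.3, 4.2, 4.3]{BBM} gives
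a finite free $O_K$-module $\E=\E_G$ and a functorial exact sequence
$$0\to\omega_G\to\E\to\omega_{G^D}^\vee\to0.$$
The map $V$ extends functorially to $\E_{\{1\}}\to\omega_{G,\{1\}}^{(p)}$. Over an
algebraic closure $\kappa^a$ of $\kappa$, the module $\E$ becomes $M/pM$, where
$M=M_G$ is the classical Dieudonn\'e module of $G_{\kappa^a}$.
\end{enumerate}
When $O_F$ acts, $M_i$ is torsion free, hence free, over the discrete valuation ring
$W(\kappa^a)\otimes_{O_{F^{ur}},\tau_i}O_F$. By Nakayama's lemma and a comparison of
ranks, $\E_i$ is free over $O_K[X]/\prod_l(X-\pi_{i,l})$. With
$Q_{i,j}=\prod_{l>j}(X-\pi_{i,l})$, this gives
\begin{equation}\label{free}
\E_i^{[j]}=Q_{i,j}\E_i,\qquad
Q_{i,j}:\E_i/(X-\pi_{i,j})\E_i\overset{\sim}{\longrightarrow}\gr_i^j\E.
\end{equation}

\section{Partial Hasse invariants}

\subsection{Definitions}

The invariants $ha(G)$ and $ha_i(G)$, in $[0,1]$, are the values of $\nu$ on
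$$V:\omega_{G,\{1\}}\to\omega_{G,\{1\}}^{(p)}\qquad\text{and}\qquad
V:\omega_{G,i,\{1\}}\to\omega_{G,i-1,\{1\}}^{(p)}.$$
Put $\ob=\omega_{G,\{1/e\}}$ and $\overline{\E}=\E_{\{1/e\}}$, with the filtrations
obtained by reduction. Then $X\ob_i^{[j]}\subset\ob_i^{[j-1]}$, the module
$\overline{\E}_i$ is free over $O_{K,\{1/e\}}[X]/X^e$, and
$\ob_i^{[j]}\subset X^{e-j}\overline{\E}_i$ by \eqref{free}. An element of
$\ob_i^{[1]}$ is therefore of the form $X^{e-1}z$, with $z$ unique modulo
$X\overline{\E}_i$. One obtains a map, functorial in $G$,
$$Hasse_i:\gr_i^1\ob\to(\gr_{i-1}^e\ob)^{(p)},\qquad X^{e-1}z\mapsto Vz.$$

\begin{defi}
The \emph{primitive Hasse invariants} of $G$ are the elements of $[0,1/e]$ given by
$$m_i^{[1]}(G)=hasse_i(G)=\nu(Hasse_i),\qquad
m_i^{[j]}(G)=\nu(X:\gr_i^j\ob\to\gr_i^{j-1}\ob)\quad(2\le j\le e).$$
We define real numbers $m_i^{[n]}(G)$ for all integers $n\le e$ by the rule
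$m_i^{[n-e]}(G)=p\cdot m_{i-1}^{[n]}(G)$.
\end{defi}

\subsection{Factorization of the Verschiebung}

\begin{prop}\label{factor}
The map $V$ sends $\ob_i^{[j]}$ into $(\ob_{i-1}^{[j]})^{(p)}$. The \emph{partial Hasse
invariant} $ha_i^{[j]}(G)=\nu\bigl(V:\gr_i^j\ob\to(\gr_{i-1}^j\ob)^{(p)}\bigr)$
satisfies
$$ha_i^{[j]}(G)=\sum_{n=j-e+1}^{j}m_i^{[n]}(G)\qquad\text{in }[0,1/e].$$
\end{prop}

\begin{proof}
Write $y\in\ob_i^{[j]}$ as $X^{e-j}z$. Then $Vy=X^{e-j}Vz$ lies in
$X^{e-j}\ob_{i-1}^{(p)}\subset(\ob_{i-1}^{[j]})^{(p)}$, and $Vz$ represents
$Hasse_i(X^{j-1}y)$. Thus $V=X^{e-j}\circ Hasse_i\circ X^{j-1}$ on $\gr_i^j\ob$. Now
take determinants.
\end{proof}

We put $ha^{[j]}(G)=\sum_iha_i^{[j]}(G)$.

\begin{rema}\label{auto}
Hypothesis \ref{hyp} is automatic when $ha(G)<1/e$. Indeed, the inclusion
$V\ob_i^{[1]}\subset(\ob_{i-1}^{[1]})^{(p)}$ does not use it, and holds for independent
orderings of the embeddings on the source and on the target. As $\det V\neq0$ on $\ob$,
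the multiplicity in $\omega_G\otimes K$ of any embedding above $\tau_i$ is at most that
of any embedding above $\tau_{i-1}$. Going around the cycle, all multiplicities are
equal.
\end{rema}

\section{Partial degrees}

\subsection{Definitions}

Let $H\subset G$ be a finite flat $O_F$-stable subgroup, $\phi:G\to G/H$ the quotient
map, and $\phi^D:(G/H)^D\to G^D$ its dual.

\begin{defi}
The \emph{partial degrees} of $H$ and $H^D$ are $\deg_i^{[j]}H=\nu_i^{[j]}(\phi^*)$ and
$\deg_i^{[j]}H^D=\nu_i^{[j]}((\phi^D)^*)$, the pullbacks being taken on conormal
modules. Their sums over $j$ are $\deg_iH$ and $\deg_iH^D$.
\end{defi}

All these numbers are additive in chains of subgroups. If $H\subset G[\pi]$, the
\emph{complementary isogeny} $\psi:G/H\to G$ is defined by $\psi\phi=\pi$; it also
satisfies $\phi\psi=\pi$.

\subsection{Properties}

The next lemma serves only to express the partial degrees of $H^D$ in terms of $\psi$
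rather than $\phi^D$.

\begin{lemm}\label{dual}
If $H\subset G[\pi]$, then $\deg_i^{[j]}H+\deg_i^{[j]}H^D\in\frac1e\mathbb{Z}$.
\end{lemm}

\begin{proof}
By \eqref{free}, the image of $\E_i^{[j]}$ in $L=\omega_{G^D,i}^\vee$ is $Q_{i,j}L$. The
surjections from $L$ onto $Q_{i,j}L$ and onto $(\omega_{G^D,i}^{[j]})^\vee$ have the
same kernel, as one sees on the eigenspaces of $X$ over $K$. Hence there are functorial
exact sequences
$$0\to\omega_{G,i}^{[j]}\to\E_i^{[j]}\to(\omega_{G^D,i}^{[j]})^\vee\to0.$$
Using them for $j$ and $j-1$, we find that $\deg_i^{[j]}H+\deg_i^{[j]}H^D$ is the
valuation of the determinant of $\phi^*:\gr_i^j\E_{G/H}\to\gr_i^j\E_G$.

Fix $j$, and for each $i$ choose bases in which this map is diagonal. Then $\psi^*$ is
diagonal too, and an entry $c$ of $\phi^*$ corresponds to the entry $\pi_{i,j}/c$ of
$\psi^*$. At least one of the two is not a unit. Over $\kappa^a$, the module
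$\bigoplus_i\gr_i^j\E$ becomes $M/\pi M$ by \eqref{free}. There, by classical
Dieudonn\'e theory, the coranks of $\phi^*$ and $\psi^*$ are the heights of $\ker\phi$
and $\ker\psi$, whose sum is $\hgt G[\pi]=\dim M/\pi M$. So exactly one of $c$ and
$\pi_{i,j}/c$ is not a unit, and $v(c)\in\{0,1/e\}$.
\end{proof}

We come to the central computation.

\begin{prop}\label{key}
Assume that $H\subset G[\pi]$ has height $fd$ and that $\deg H^D<1/e$. Then
$\deg_i^{[j]}H^D=\nu_i^{[j]}(\psi^*)$ for all $i,j$, and
$$m_i^{[j]}(G)=\deg_i^{[j]}H^D,\qquad m_i^{[j]}(G/H)=\deg_i^{[j-1]}H^D
\qquad(2\le j\le e).$$
\end{prop}

\begin{proof}
From $\psi\phi=\pi$ we get $\deg_i^{[j]}H+\nu_i^{[j]}(\psi^*)=d/e$. Summing gives
$\nu(\psi^*)=fd-\deg H=\deg H^D<1/e$. The numbers $\deg_i^{[j]}H^D$ and
$\nu_i^{[j]}(\psi^*)$ thus lie in $[0,1/e)$. They are congruent modulo
$\frac1e\mathbb{Z}$ by Lemma \ref{dual}, so they are equal.

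In bases of $\omega_{G,i}$ and $\omega_{G/H,i}$ adapted to the filtrations, $\phi^*$ and
$\psi^*$ have matrices
$$A=\begin{pmatrix}a_1&x_2&&*\\&a_2&\ddots&\\&&\ddots&x_e\\0&&&a_e\end{pmatrix},\qquad
B=\begin{pmatrix}b_1&y_2&&*\\&b_2&\ddots&\\&&\ddots&y_e\\0&&&b_e\end{pmatrix},$$
with blocks of size $d$. The matrix of $X$ is $AB$ on $\omega_{G,i}$, and $BA$ on
$\omega_{G/H,i}$. In particular $a_j=\pi_{i,j}b_j^{-1}$, which vanishes over $\kappa$ by
\eqref{cramer}. Over $\kappa$, the corank of $A$ is therefore at least $d$, with equality
if and only if all the $x_j$ are invertible. The sum of these coranks over $i$ is
$\dim_\kappa(\omega_H\otimes\kappa)\le fd$ by (S1). Hence all the $x_j$ are invertible.

The blocks of $AB$ and $BA$ in position $(j-1,j)$ are
\begin{equation}\label{blocks}
\begin{aligned}
x_jb_j+a_{j-1}y_j&=(x_j+\pi_{i,j-1}\,b_{j-1}^{-1}y_jb_j^{-1})\,b_j,\\
b_{j-1}x_j+y_ja_j&=b_{j-1}\,(x_j+\pi_{i,j}\,b_{j-1}^{-1}y_jb_j^{-1}).
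\end{aligned}
\end{equation}
Since $\nu(b_{j-1})+\nu(b_j)<1/e$, the matrices in parentheses are integral and agree
with $x_j$ over $\kappa$, by \eqref{cramer}. They are thus invertible, whence
$m_i^{[j]}(G)=\nu(b_j)$ and $m_i^{[j]}(G/H)=\nu(b_{j-1})$.
\end{proof}

\section{The canonical subgroup}

\subsection{Lifting the Verschiebung}

No action is needed in this subsection. The following statement contains
\cite[Theorem 3.2]{Bi1}.

\begin{theo}\label{lift}
Let $G$ be a $p$-divisible group of dimension $g$ over $O_K$, and $C\subset G[p]$ a
finite flat subgroup of height $g$ with $w=\deg C^D<1/2$. Let $\Phi:G\to G/C$ be the
quotient map, and define $\Psi:G/C\to G$ by $\Psi\Phi=p$.
\begin{enumerate}
\item Over $R=O_{K,\{1-w\}}$ one has $C_R=\ker\Fr$, and $\Ver=\Psi\circ u$ for an
isomorphism $u:G_R^{(p)}\to(G/C)_R$.
\item One has $ha(G)=w$.
\item The subgroup $C$ is the only canonical subgroup of $G$, and it is stable under
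all endomorphisms of $G$.
\end{enumerate}
\end{theo}

\begin{proof}
We have $\nu(\Psi^*)=g-\deg C=w$. By \eqref{cramer}, the map $\Phi^*=p(\Psi^*)^{-1}$
vanishes over $R$. The invariant differentials of a formal Lie group generate all its
differentials, so the power series defining $\Phi_R$ on the formal groups have zero
differential. They are therefore series in $x_1^p,\dots,x_g^p$ without constant term,
and $\ker\Fr\subset C_R$ by (S2). Both groups are free of order $p^g$, so they coincide.
Thus $\Phi_R=u\circ\Fr$ for a unique isomorphism $u$, and
$\Psi\circ u\circ\Fr=p=\Ver\circ\Fr$ gives (1). It follows that $ha(G)=w$ in $[0,1-w]$,
which is (2) because $w<1-w$.

Let $C'$ be any canonical subgroup and $\gamma$ an endomorphism of $G$. By (1) and (2),
$C'_R=\ker\Fr=C_R$, so the map $\Phi\gamma:C'\to\ker\Psi$ is trivial over $R$. Let $I$ be
the augmentation ideal of $\ker\Psi$, and $J$ the ideal it generates in the ring of $C'$.
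The element $c=\det\Psi^*$ kills $I/I^2$, and $R=O_K/(p/c)$. Hence
$cJ\subset J^2\subset(p/c)J$, and $J\subset(p/c^2)J$ by flatness. As $v(p/c^2)=1-2w>0$,
Nakayama's lemma gives $J=0$, that is, $\gamma(C')\subset C$. The cases $\gamma=1$ and
$C'=C$ give (3).
\end{proof}

\subsection{The partial degrees of the canonical subgroup}

Assume again that $O_F$ acts on $G$, and let $C$ be canonical. It is $O_F$-stable, and
the isomorphism $u$ above is equivariant by its uniqueness. We write $C[\pi^k]$ for the
finite flat subgroup of $C$ whose generic fiber is the kernel of $\pi^k$ in $C_K$, and we
put
$$G_k=G/C[\pi^k],\qquad H_k=C[\pi^k]/C[\pi^{k-1}]\subset G_{k-1}[\pi].$$
The main theorem below contains Theorem 3.4 and Propositions 3.5 and 3.6 of \cite{Bi1}.

\begin{theo}\label{main}
Assume that $G$ has a canonical subgroup $C$ and that $w=ha(G)<1/e$. The following holds
for all $i$ and all $1\le j,k\le e$.
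\begin{enumerate}
\item One has $\deg_iC^D=ha_i(G)$ and $\deg_i^{[j]}C^D=ha_i^{[j]}(G)$.
\item One has $\deg_i^{[j]}H_k^D=m_i^{[j-k+1]}(G)$ and $\deg_iH_k^D=ha_i^{[e+1-k]}(G)$.
\item If $(j,k)\neq(1,e)$, then $m_i^{[j]}(G_k)=m_i^{[j-k]}(G)$.
\item Assume that $w<1/(p+1)$ if $e=1$, and that $w<1/(pe)$ if $e\geq2$. Then the formula
in \textup{(3)} also holds for $(j,k)=(1,e)$, and
$$ha_i^{[j]}(G_k)=\begin{cases}ha_i^{[j-k]}(G)&\text{if }j>k,\\
p\cdot ha_{i-1}^{[j-k+e]}(G)&\text{if }j\le k.\end{cases}$$
Moreover $ha_i(G/C)=p\cdot ha_{i-1}(G)$ and $ha(G/C[\pi])=ha(G)+(p-1)\,ha^{[e]}(G)$.
\end{enumerate}
\end{theo}

The cases $e=1$ and $f=1$ give the last two theorems of the introduction. Table \ref{tab}
displays the first two assertions.

\begin{table}[ht]
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc|c}
&H_1^D&H_2^D&\cdots&H_e^D&C^D\\\hline
\deg_i^{[1]}&m_i^{[1]}&m_i^{[0]}&\cdots&m_i^{[2-e]}&ha_i^{[1]}\\
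\deg_i^{[2]}&m_i^{[2]}&m_i^{[1]}&\cdots&m_i^{[3-e]}&ha_i^{[2]}\\
\vdots&\vdots&\vdots&\ddots&\vdots&\vdots\\
\deg_i^{[e]}&m_i^{[e]}&m_i^{[e-1]}&\cdots&m_i^{[1]}&ha_i^{[e]}\\\hline
\deg_i&ha_i^{[e]}&ha_i^{[e-1]}&\cdots&ha_i^{[1]}&ha_i
\end{array}$$
\caption{The partial degrees and their sums, in terms of the invariants of $G$}
\label{tab}
\end{table}

\subsection{Proof of the theorem}

Hasse invariants written without argument are those of $G$. Let $\psi_k:G_k\to G_{k-1}$
be the isogeny complementary to $G_{k-1}\to G_k$. Then $\Psi$ is the product of
$\psi_1\cdots\psi_e$ and the unit $p/\pi^e$, so $\sum_k\nu(\psi_k^*)=w$. It follows that
$$\hgt H_k\geq\deg H_k=fd-\nu(\psi_k^*)>fd-1.$$
The heights of the $H_k$ add up to $efd$, so they are all equal to $fd$, and
$\deg H_k^D=\nu(\psi_k^*)<1/e$. Proposition \ref{key} thus applies to each
$H_k\subset G_{k-1}$. In particular
\begin{equation}\label{sum}
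\deg_i^{[j]}C^D=\sum_{k=1}^e\deg_i^{[j]}H_k^D=\nu_i^{[j]}(\Psi^*)\le w.
\end{equation}

\begin{proof}[Proof of \textup{(1)}]
By Theorem \ref{lift}, we have $V=u^*\Psi^*$ on $\omega_{G,i,\{\alpha\}}$, where
$\alpha=\min(1/e,1-w)>w$. Take bases adapted to the filtrations. As $u^*$ is invertible,
the first $jd$ columns of $V$ and the first $jd$ columns of $\Psi^*$ have the same ideal
of maximal minors. Both $V$ and $\Psi^*$ are block upper triangular, so in each case only
the top minor can be nonzero. Therefore
$$\sum_{l\le j}ha_i^{[l]}=\sum_{l\le j}\nu_i^{[l]}(\Psi^*)\qquad\text{and}\qquad
ha_i=\nu_i(\Psi^*)$$
in $[0,\alpha]$. The right-hand sides are at most $w$, so these are true equalities, and
\eqref{sum} concludes.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
For $2\le j\le e$ and $1\le k<e$, Proposition \ref{key} applied to $H_{k+1}$ and to $H_k$
gives
$$\deg_i^{[j]}H_{k+1}^D=m_i^{[j]}(G_k)=\deg_i^{[j-1]}H_k^D.$$
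For fixed $i$, we can thus write $\deg_i^{[j]}H_k^D=t_{j-k+1}$ for some numbers
$t_{2-e},\dots,t_e$. The same proposition applied to $H_1$ gives $t_n=m_i^{[n]}$ for
$n\geq2$. By \eqref{sum}, assertion (1) and Proposition \ref{factor},
\begin{equation}\label{rows}
\sum_{n=j-e+1}^jt_n=ha_i^{[j]}=\sum_{n=j-e+1}^jm_i^{[n]}\qquad(1\le j\le e),
\end{equation}
with no truncation since $ha_i^{[j]}\le w<1/e$. Taking $j=e,e-1,\dots,1$ in turn gives
$t_n=m_i^{[n]}$ for $n=1,0,\dots,2-e$. Finally, $\deg_iH_k^D=t_{2-k}+\dots+t_{e+1-k}$
equals $ha_i^{[e+1-k]}$ by \eqref{rows}.
\end{proof}

\begin{proof}[Proof of \textup{(3)} and \textup{(4)}]
For $j\geq2$ we have $m_i^{[j]}(G_k)=\deg_i^{[j-1]}H_k^D=m_i^{[j-k]}$, by
Proposition \ref{key} and assertion (2). We prove $m_i^{[1]}(G_k)=m_i^{[1-k]}$ by
induction on $k$, the case $k=0$ being trivial. The map $Hasse_i$ commutes with
$\psi_k^*$, so
$$m_i^{[1]}(G_k)+\deg_i^{[1]}H_k^D=p\deg_{i-1}^{[e]}H_k^D+m_i^{[1]}(G_{k-1})
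\qquad\text{in }[0,1/e].$$
By assertion (2) and the induction hypothesis, this reads
$$m_i^{[1]}(G_k)+m_i^{[2-k]}=m_i^{[1-k]}+m_i^{[2-k]}\qquad\text{in }[0,1/e].$$
By \eqref{rows}, the right-hand side is at most $ha_i^{[1]}\le w$ if $k<e$, at most
$p\cdot ha_{i-1}^{[e]}\le pw$ if $k=e\geq2$, and at most $(p+1)w$ if $k=e=1$. In each case
it is less than $1/e$ under the stated hypothesis, and we may cancel $m_i^{[2-k]}$. This
proves (3) and the first claim of (4).

Under the hypothesis of (4), we now have $m_i^{[n]}(G_k)=m_i^{[n-k]}$ for $1\le n\le e$,
hence for all $n\le e$. Proposition \ref{factor} for $G_k$ gives
$$ha_i^{[j]}(G_k)=\sum_{n=j-k-e+1}^{j-k}m_i^{[n]}\qquad\text{in }[0,1/e].$$
By \eqref{rows} the sum is $ha_i^{[j-k]}$ if $j>k$, and $p\cdot ha_{i-1}^{[j-k+e]}$ if
$j\le k$. It is at most $pw<1/e$, so the equality is a true one.

Lastly, $V$ commutes with $(\psi_1\cdots\psi_k)^*$ modulo $p$. Thus
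$$ha_i(G_k)+\deg_iC[\pi^k]^D=p\deg_{i-1}C[\pi^k]^D+ha_i$$
in $[0,1]$, and this is a true equality because the right-hand side is at most
$(p+1)w<1$. For $k=e$, assertion (1) turns it into $ha_i(G/C)=p\cdot ha_{i-1}$. For $k=1$,
summing over $i$ and using assertion (2) gives $\sum_iha_i(G_1)=w+(p-1)ha^{[e]}$. This
number is at most $pw<1$, so it is $ha(G_1)$.
\end{proof}

\begin{thebibliography}{BBM}

\bibitem[BBM]{BBM} P. Berthelot, L. Breen and W. Messing, \emph{Th\'eorie de Dieudonn\'e
cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem[Bi1]{Bi1} S. Bijakowski, \emph{Partial Hasse invariants, partial degrees and the
canonical subgroup}, Canad. J. Math. 70 (2018). Numbering refers to arXiv:1508.07604.

\bibitem[Bi2]{Bi2} S. Bijakowski, \emph{The compatibility with the duality for partial
Hasse invariants}, arXiv:1603.06874.

\bibitem[Bi3]{Bi3} S. Bijakowski, \emph{Duality, refined partial Hasse invariants and the
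canonical filtration}, arXiv:1612.05078.

\bibitem[Di]{Di} F. Diamond, \emph{Geometric weight-shifting operators on Hilbert modular
forms in characteristic $p$}, arXiv:2011.14128.

\bibitem[Fa1]{Fa1} L. Fargues, \emph{La filtration de Harder-Narasimhan des sch\'emas en
groupes finis et plats}, J. Reine Angew. Math. 645 (2010), 1--39.

\bibitem[Fa2]{Fa2} L. Fargues, \emph{La filtration canonique des points de torsion des
groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 905--961.

\bibitem[GK]{GK} E. Goren and P. Kassaei, \emph{Canonical subgroups over Hilbert modular
varieties}, J. Reine Angew. Math. 670 (2012), 1--63.

\bibitem[Ka]{Ka} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms},
in Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973,
69--190.

\bibitem[Lu]{Lu} J. Lubin, \emph{Canonical subgroups of formal groups}, Trans. Amer. Math.
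Soc. 251 (1979), 103--127.

\bibitem[Me]{Me} W. Messing, \emph{The crystals associated to Barsotti-Tate groups: with
applications to abelian schemes}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem[Na]{Na} A. Nath, \emph{Canonical subgroups and perfectoid Shimura varieties},
arXiv:2612.42188.

\bibitem[RX]{RX} D. Reduzzi and L. Xiao, \emph{Partial Hasse invariants on splitting models
of Hilbert modular varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 579--607.

\bibitem[Sa]{Sa} S. Sasaki, \emph{Integral models of Hilbert modular varieties in the
ramified case, deformations of modular Galois representations, and weight one forms},
Invent. Math. 215 (2019), 171--264.

\bibitem[Sch]{Sch} P. Scholze, \emph{On torsion in the cohomology of locally symmetric
varieties}, Ann. of Math. 182 (2015), 945--1066.

\end{thebibliography}

\end{document}
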